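# Existence of Dirac complements: exact Courant algebroids are doubles, and Manin pairs are stably Manin triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every exact Courant algebroid, over any manifold and with any Ševera class, is the double of a Lie bialgebroid. We also prove that every Dirac structure $L$, in any Courant algebroid, acquires a Dirac complement when it is replaced by $L\times T\mathbb R^k$ for large $k$. Consequently every quasi-Poisson groupoid is Morita equivalent to a Poisson groupoid. The stabilization cannot be omitted: we show that the Cartan–Dirac structure of a compact connected nonabelian Lie group has no Dirac complement.

## 1. Introduction

A *Dirac complement* of a Dirac structure $L$ in a Courant algebroid $E$ is a Dirac structure $M$ with $E=L\oplus M$. By Liu, Weinstein and Xu [LWX], $E$ is the double of a Lie bialgebroid exactly when it contains such a pair. Without a complement, $L$ gives only a quasi-Lie bialgebroid [R]. Its integration is then a quasi-Poisson groupoid [ILX] instead of a Poisson groupoid.

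### Previously known results

The existence problem was studied systematically by Ariel, Rubio and Zambon [ARZ]. They prove that lagrangian complements always exist, and that Dirac complements exist *locally* in *exact* Courant algebroids. They construct an obstruction class, which generalizes the fact that $T^*X$ has no complement when the Ševera class is nonzero. They also show that the diagonal in $\mathfrak g\oplus\bar{\mathfrak g}$ has no complement when $\mathfrak g$ is compact semisimple.

They leave open whether the Cartan–Dirac structure can have a complement in that case (Remark 6.5). They also ask whether complemented Dirac structures are dense whenever they exist (Remark 2.15).

Exact Courant algebroids with nonzero Ševera class were known to be doubles in special cases. These include the three-torus [ARZ, Ex. 2.8], complex semisimple groups [ABM], and spaces with suitable actions of Manin triples [LM]. Dynamical $r$-matrices produce Poisson groupoids from particular classes of Lie quasi-bialgebras [EV, LX, PP]. I know of no earlier general global existence theorem.

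### New results

Write $\mathbb T_HX$ for $TX\oplus T^*X$ with the bracket twisted by a closed 3-form $H$, and $\mathbb TX$ when $H=0$.

**Theorem A.** *Every exact Courant algebroid is the double of a Lie bialgebroid.*

*More precisely, let $X$ be any manifold and let $\eta\in H^3(X;\mathbb R)$. There are a closed 3-form $H$ representing $\eta$, a Poisson bivector $\pi$, and a Dirac structure $M\subset\mathbb T_HX$ such that, for every $t>0$, the graph of $t\pi$ is a Dirac structure in $\mathbb T_HX$ complementary to $M$.*

So the Ševera class never prevents an exact Courant algebroid from being a double. Moreover $T^*X$, the standard example of a Dirac structure without a complement, is always a limit of complemented ones.

**Theorem B.** *Let $L$ be a Dirac structure in an arbitrary Courant algebroid $E\to X$. Then*
$$L\times T\mathbb R^k\subset E\times\mathbb T\mathbb R^k$$
*has a Dirac complement over all of $X\times\mathbb R^k$ whenever $k\ge 2\dim X+\operatorname{rk}L$. If $L$ is trivial as a vector bundle, then $k\ge\operatorname{rk}L$ suffices.*

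The Lie algebroid $L\times T\mathbb R^k$ is the pullback of $L$ to $X\times\mathbb R^k$. Hence no obstruction to Dirac complements can be invariant under pullback along submersions with contractible fibres.

Morita equivalence classes of quasi-Poisson groupoids are the $(+1)$-shifted Poisson stacks of [BCLX]; see also [Sa]. Theorem B gives the following strictification.

**Corollary.** *Every quasi-Poisson groupoid is Morita equivalent to a Poisson groupoid. Equivalently, every $(+1)$-shifted Poisson differentiable stack is presented by a Poisson groupoid.*

In §4.3 we find the least possible $k$ when $X$ is a point. We also show that $\mathbb R^k$ cannot in general be replaced by a closed manifold.

Without stabilization, the problem includes that of finding a foliation transverse to a given line field (compare [ARZ, Ex. 2.14]), and I do not give a general criterion. There is, however, a complete answer for the following class.

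**Theorem C.** *Let $X$ be connected. Let $L\subset\mathbb T_HX$ be a Dirac structure whose leaves are the orbits of a compact Lie group action with a fixed point. Then $L$ has a Dirac complement if and only if some gauge transformation $\mathbb T_HX\to\mathbb TX$ takes $L$ to the graph of a Poisson bivector.*

*In particular, the Cartan–Dirac structure of a compact connected Lie group $G$ has a Dirac complement if and only if $G$ is a torus.*

This answers the first question of [ARZ] for all compact connected groups. The density question is answered negatively in §5.

## 2. Preliminaries

Manifolds are smooth, Hausdorff, second countable and without boundary. We use the Dorfman bracket, write $\rho$ for the anchor, and put $\mathcal D=\rho^*d$. The Courant axioms imply
$$[fe,w]=f[e,w]-(\rho(w)f)\,e+\langle e,w\rangle\,\mathcal Df.\tag{1}$$
We use the following standard facts; see [Š, LM].

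**(F1)** Every exact Courant algebroid is isomorphic to some $\mathbb T_HX$. Cohomologous 3-forms give Courant algebroids that are isomorphic by a gauge transformation.

**(F2)** A lagrangian subbundle $L$ is Dirac if and only if the tensor $\langle[\cdot,\cdot],\cdot\rangle\in\Gamma(\wedge^3L^*)$ vanishes. In particular, every lagrangian subbundle of $\mathbb T\mathbb R^2$ is Dirac. Also, a Dirac structure $L\subset\mathbb TX$ remains Dirac in $\mathbb T_HX$ if $H$ restricts to zero on every $\rho(L_x)$. For any Dirac structure in $\mathbb T_HX$, the form $H$ is exact on each leaf.

**(F3)** A product of Dirac structures is Dirac in the product Courant algebroid. If $F\subset TY$ is an involutive subbundle, then $F\oplus F^\circ\subset\mathbb TY$ is Dirac.

**(F4)** For $s\in\Gamma(E)$, the derivation $[s,\cdot]$ generates a flow $\Phi_t$ of Courant algebroid isomorphisms. It covers the flow of $\rho(s)$ and is defined wherever that flow is. If $s$ is a section of a Dirac structure, $\Phi_t$ preserves that Dirac structure. At a zero $q$ of $\rho(s)$, the operator $[s,\cdot]$ induces an endomorphism of $E_q$, and $\Phi_t|_{E_q}=\exp(-t[s,\cdot]_q)$.

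## 3. Proof of Theorem A

We concentrate $H$ near a family of codimension-two submanifolds. In the planes normal to them, we rotate the pair $(T^*X,TX)$ so that $H$ vanishes on the leaves of both members. The local picture is similar to the surgery of Cavalcanti and Gualtieri [CG], where a type-change locus carries the 3-form. The main work is to represent an arbitrary real class in this way, with compatible normal planes wherever the submanifolds meet.

We may assume that $X$ is connected and $\dim X\ge3$. Fix a complete Riemannian metric, with which all distances and diameters will be measured. Let $D_r\subset\mathbb R^2$ be the open disc of radius $r$. Fix a 2-form $\beta$ with compact support in $D_{1/2}$ and integral $1$.

A *tube* is an open embedding $\tau:N\times D_R\to X$ such that:

- $N$ is a codimension-two submanifold, closed as a subset of $X$ (possibly empty or noncompact), and $\tau(p,0)=p$;
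- each *disc* $\tau(\{p\}\times D_R)$ has diameter at most $1$.

By completeness, $\tau(N\times\overline{D_r})$ is closed in $X$ for $r<R$. We put $U(r)=\tau(N\times D_r)$. The image of a tube carries functions $z=(x,y)$ and vector fields $\partial_x,\partial_y$. Two tubes *commute* if, on their overlap, the vector fields of each annihilate the functions of the other and commute with the vector fields of the other.

**Proposition 3.1.** *For every $\eta\in H^3(X;\mathbb R)$ there are a locally finite family of pairwise commuting tubes $\tau_i:N_i\times D_2\to X$, with images $U_i$, and closed 1-forms $\vartheta_i$ on $U_i$, such that:*

1. *$\vartheta_i(\partial_{x_j})=\vartheta_i(\partial_{y_j})=0$ on $U_i\cap U_j$ for all $i,j$, including $i=j$;*
2. *the form $H=\sum_i z_i^*\beta\wedge\vartheta_i$, with each term extended by zero, represents $\eta$.*

### 3.1. The proposition implies Theorem A

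Choose a smooth $b:\mathbb R^2\to[0,1]$ with compact support in $D_1$ and $b=1$ on $D_{1/2}$. In $\mathbb T\mathbb R^2$ consider the lagrangian subbundles
$$M_0=\operatorname{span}\{(1-b)\partial_x+b\,dy,\ \ (1-b)\partial_y-b\,dx\},$$
$$L_{0,t}=\operatorname{graph}(tb\,\partial_x\wedge\partial_y)=\operatorname{span}\{dx+tb\,\partial_y,\ \ dy-tb\,\partial_x\}.$$
Both are Dirac by (F2). The pairing matrix of the two displayed frames is $(1-b+tb^2)\,\mathrm{Id}$, so they are complementary for all $t>0$.

Define
$$\pi=\sum_i b(z_i)\,\partial_{x_i}\wedge\partial_{y_i}.$$
For $q\in X$ let $I(q)=\{i:q\in U_i\}$, a finite set. Let $M_q$ be spanned by the subspace $\bigcap_{i\in I(q)}\ker dz_i\subset T_qX$ together with
$$(1-b(z_i))\partial_{x_i}+b(z_i)\,dy_i,\qquad (1-b(z_i))\partial_{y_i}-b(z_i)\,dx_i\qquad(i\in I(q)).$$
An index with $b(z_i(q))=0$ can be removed from $I(q)$ without changing $M_q$. The supports of the functions $b(z_i)$ are closed in $X$ and locally finite. So on a neighbourhood of $q$, both $M$ and $\pi$ can be computed with the fixed index set $I=I(q)$.

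The fields $\partial_{x_i},\partial_{y_i}$ for $i\in I$ commute and are dual to the forms $dx_i,dy_i$. Adjoining local first integrals $w$, we get coordinates $((z_i)_{i\in I},w)$ in which they are coordinate fields. In these coordinates
$$M=\prod_{i\in I}M_0\times T\mathbb R^m,\qquad \operatorname{graph}(t\pi)=\prod_{i\in I}L_{0,t}\times T^*\mathbb R^m,$$
where $m=\dim X-2|I|$. Thus $M$ and $\operatorname{graph}(t\pi)$ are complementary Dirac structures in the untwisted algebroid $\mathbb TX$. In particular $\pi$ is Poisson.

Where $z_i^*\beta\ne0$ we have $b(z_i)=1$, so $dz_i$ annihilates $\rho(M)$. Hence $H$ restricts to zero on $\rho(M)$. By property 1, each $\vartheta_i$ annihilates the image of $\pi^\sharp$, so $H$ restricts to zero on that image as well. By (F2), both subbundles are Dirac in $\mathbb T_HX$. Together with (F1) and [LWX], this proves Theorem A. ∎

### 3.2. Decomposing a real class of degree three

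A *block* $(O,g,\theta)$ consists of an open set $O\subset X$, a smooth map $g:O\to\mathbb R^2$, and a closed 1-form $\theta$ on $O$, such that preimages of compact sets under $g$ are closed in $X$. The form $g^*\beta\wedge\theta$ then extends by zero to $X$. We call its cohomology class the *class of the block*.

This class has a topological description. Take any closed disc or point $Q\subset\mathbb R^2$. Pull back the generator of $H^2(\mathbb R^2,\mathbb R^2\setminus Q)$, multiply by $[\theta]$, and apply
$$H^3(O,O\setminus g^{-1}Q)\cong H^3(X,X\setminus g^{-1}Q)\longrightarrow H^3(X).$$
The result does not depend on $Q$. This description has three consequences.

- The class makes sense for continuous $g$, and it is natural under pullback.
- It is unchanged if $g$ is moved a bounded distance, since the linear homotopy gives a block on $X\times[0,1]$.
- If $N$ is a regular fibre of $g$, cooriented by $dg$, the class is the Gysin image of $[\theta|_N]$.

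**Lemma 3.2.** *There is a finite or countable family of blocks $(O_i,g_i,\theta_i)$, $i=1,2,\dots$, such that $(O_i)$ is locally finite and $\sum_i g_i^*\beta\wedge\theta_i$ represents $\eta$.*

*Proof.* Triangulate $X$ and represent $\eta$ by a simplicial cocycle $\gamma$. Choose a $\mathbb Q$-basis $(a_i)$ of the rational span of its values. Then $\gamma=\sum a_i\gamma_i$, where the $\gamma_i$ are rational cocycles and only finitely many are nonzero on each 3-simplex.

Let $K_i$ be the subcomplex formed by the simplices on all of whose 3-dimensional faces $\gamma_i$ vanishes. The open sets $X\setminus K_i$ form a locally finite family, and $\gamma_i$ defines a class in $H^3(X,K_i;\mathbb Q)$.

Let $S_{\mathbb Q}$ be a $K(\mathbb Q,1)$, realized as a mapping telescope of circles, with fundamental class $\iota\in H^1(S_{\mathbb Q};\mathbb Q)$. Its double suspension is the rationalization of $S^3$. Since $\pi_j(S^3)$ is finite for $j>3$ [Se], this double suspension is a $K(\mathbb Q,3)$. Write $S^2=\mathbb R^2\cup\{\infty\}$ and put
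$$Z=(S^2\times S_{\mathbb Q})/(\{\infty\}\times S_{\mathbb Q})\ \simeq\ S^2\vee\Sigma^2S_{\mathbb Q}.$$
Let $u\in H^3(Z;\mathbb Q)$ be the product of the generator of $H^2(S^2,\infty)$ with $\iota$. It restricts to the fundamental class of the second summand. Hence there are maps $f_i:(X,K_i)\to(Z,*)$ with $f_i^*u=[\gamma_i]$.

On $O_i=f_i^{-1}(\mathbb R^2\times S_{\mathbb Q})\subset X\setminus K_i$, write $f_i=(g_i,\psi_i)$. For compact $Q$, the set $g_i^{-1}(Q)=f_i^{-1}(Q\times S_{\mathbb Q})$ is closed in $X$. Replace $g_i$ by a smooth map within distance $1$ of it, and let $\theta_i$ be a closed 1-form representing $a_i\psi_i^*\iota$. By the topological description, this block has class $a_i[\gamma_i]$.

Any given 3-cycle meets only finitely many of the sets $X\setminus K_i$. So $\sum g_i^*\beta\wedge\theta_i$ has the same periods as $\eta$, and therefore represents it. ∎

### 3.3. Proof of Proposition 3.1

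Before building each new tube, we precompose $g_j$ with a map that collapses the discs of the earlier tubes. This makes the new tube invariant in the earlier normal directions.

Fix a smooth $\chi:\mathbb R^2\to[0,1]$ with compact support in $D_4$ and $\chi=1$ on $D_3$. A tube $\tau_j$ of radius $4$ has a *collapse* $\kappa_j:X\to X$, given by
$$\kappa_j(\tau_j(p,z))=\tau_j\big(p,(1-\chi(z))z\big)$$
on the tube and by the identity elsewhere. It is smooth and homotopic to the identity. Put $c_0=\mathrm{id}$, $c_j=\kappa_1\circ\dots\circ\kappa_j$, and $r_j=2+2^{-j}$.

Take the blocks of Lemma 3.2 and any Riemannian metric $h_0$. We construct tubes $\tau_j:N_j\times D_4\to X$ and auxiliary Riemannian metrics $h_j$ with the following properties.

**(a)** $N_j$ is a regular fibre of $g_j\circ c_{j-1}$. This map and $z_j$ induce the same coorientation of $N_j$. The discs of $\tau_j$ have diameter less than $2^{-j}$.

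**(b)** For $i\le j$, on $U_i(r_j)\cong N_i\times D_{r_j}$, the map $c_j$ is independent of $z_i$, and $h_j$ is the product of a metric on $N_i$ with the Euclidean metric.

**(c)** For $i<j$, the overlap $U_i(r_j)\cap U_j(4)$ is parametrized by $(N_i\cap N_j)\times D_{r_j}\times D_4$ through
$$(p,z,z')\longmapsto\tau_j(\tau_i(p,z),z')=\tau_i(\tau_j(p,z'),z).\tag{2}$$

*Construction of the next tube.* Suppose that stage $j-1$ is complete, and write $c=c_{j-1}$ and $h=h_{j-1}$. By (a), $c$ moves points by less than $1$, so it is proper.

Let $g=g_j\circ c$, defined on $c^{-1}(O_j)$. By Sard's theorem, choose a regular fibre $N_j$ of $g$. It is closed in $X$. The $h$-gradients $V_1,V_2$ of the components of $g$ form a positively oriented frame of its normal bundle. Put
$$\tau_j(p,(x,y))=\exp^h_p\big(\varepsilon(p)(xV_1+yV_2)\big).$$
By the tubular neighbourhood theorem, there is a continuous $\delta>0$ on $N_j$ such that the following hold for every smooth $\varepsilon$ with $0<\varepsilon<\delta$:

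- $\tau_j$ is an open embedding of $N_j\times D_4$, with discs of diameter less than $2^{-j}$;
- for each $i<j$, every disc meeting $\overline{U_i(r_j)}$ has its centre in $U_i(r_{j-1})$.

The second condition can be met because the closed set $\overline{U_i(r_j)}$ lies in the open set $U_i(r_{j-1})$. Since $c|_{N_j}$ is proper, there is a smooth $\varepsilon_0>0$ on $X$ with $\varepsilon_0\circ c<\delta$ on $N_j$. Take $\varepsilon=\varepsilon_0\circ c$. This gives (a).

*Verification of (c).* Fix $i<j$ and work on $U_i(r_{j-1})\cong N_i\times D_{r_{j-1}}$. By (b) at stage $j-1$, the map $g$, its domain, the function $\varepsilon$ and the fields $V_1,V_2$ are independent of $z_i$. In particular, $N_j$ is a union of $i$-discs here. The fields $V_1,V_2$ are tangent to the slices $N_i\times\{z\}$.

These slices are totally geodesic and closed in $X$, so a geodesic starting tangent to a slice stays in it. They are also isometric to one another by translation in $z$. This proves the equality in (2). By the choice of $\delta$, every point of $U_i(r_j)\cap U_j(4)$ lies on a $j$-disc centred in $U_i(r_{j-1})$, so it has the form (2).

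*Verification of (b).* By (c), on $N_i\times D_{r_j}$ the map $\kappa_j$ is the product of a self-map of $N_i$ with the identity. So $c_j=c\circ\kappa_j$ is independent of $z_i$ there. It is also independent of $z_j$ on $U_j(3)$.

On $U_j(4)\cong N_j\times D_4$ set
$$h_j=\chi(z_j)\big(h|_{N_j}\oplus|dz_j|^2\big)+(1-\chi(z_j))\,h,$$
and set $h_j=h$ elsewhere. This is a product metric on $U_j(3)$. In the coordinates (2), each of the two metrics being combined is the orthogonal sum of $|dz_i|^2$ and a metric on the slices that is independent of $z_i$. The function $\chi(z_j)$ is also independent of $z_i$. So $h_j$ has the same form, and the induction is complete.

*The forms $\vartheta_i$.* Each $U_j(4)$ lies within distance $2$ of $O_j$. Bounded sets are relatively compact, so the tubes form a locally finite family. By (c), their restrictions to radius $2$ commute. Put $U_i=U_i(2)$.

The sequence $c_j$ is eventually constant on each compact set. Let $c_\infty$ be its limit, or its last term if the family is finite. It is smooth, and by (b) it is constant on every disc of radius $2$.

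For $j>i$, formula (2) shows that $\kappa_j$ preserves $U_i$ and $N_i$, and that $\kappa_j|_{N_i}$ is homotopic to the identity within $N_i$. Also $\kappa_i(U_i)=N_i$. Therefore
$$c_\infty(U_i)\subset c_{i-1}(N_i)\subset O_i,$$
and we may define $\vartheta_i=(c_\infty|_{U_i})^*\theta_i$. These forms are closed and satisfy property 1.

On $N_i$, the forms $\vartheta_i$ and $c_{i-1}^*\theta_i$ have the same periods, because only finitely many collapses affect a given loop. Hence $z_i^*\beta\wedge\vartheta_i$ represents the Gysin image of $[c_{i-1}^*\theta_i|_{N_i}]$. By (a), this is the class of the pullback of the $i$-th block under $c_{i-1}$. Since $c_{i-1}$ is homotopic to the identity, it is the class of the $i$-th block itself.

Both families are locally finite, so comparing periods gives property 2. ∎

## 4. Stable complements

### 4.1. Proof of Theorem B

Theorem B is the case $L'=L$ of the following statement.

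**Proposition 4.1.** *Let $L,L'$ be Dirac structures in $E\to X$ such that $L\cap L'$ has constant rank $r$, and let $n=\dim X$. Then $\widetilde L=L\times T\mathbb R^k$ has a Dirac complement in $E\times\mathbb T\mathbb R^k$ for all $k\ge 2n+r$. If $L\cap L'$ is a trivial bundle, this holds for all $k\ge r$.*

The idea is to move a known Dirac structure off $\widetilde L$ by a Courant automorphism, so that integrability is automatic. The use of a tautological section is inspired by the spray construction of symplectic realizations [CM, FM].

*Proof.* If $r=0$, take $L'\times T^*\mathbb R^k$. Assume $r\ge1$, and choose a subbundle $C$ with $E=(L+L')\oplus C$. Since $(L+L')^\perp=L\cap L'$, the pairing identifies $C$ with $(L\cap L')^*$.

*Step 1: auxiliary data.* We find an open set $Y\subset\mathbb R^k$, an involutive subbundle $F\subset TY$, a smooth map $\sigma:X\to Y$, and a bundle map $\phi:X\times\mathbb R^k\to C$ such that, for all $x$,
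$$\phi_x\circ d_x\sigma=0,\qquad \phi_x:F_{\sigma(x)}\to C_x\ \text{ is an isomorphism}.\tag{3}$$

If $C$ is trivial and $k\ge r$, take $Y=\mathbb R^k$, $F=\mathbb R^r\times0$ and $\sigma=0$. Let $\phi$ be the projection to $\mathbb R^r$ followed by a trivialization of $C$.

In general $k\ge2n+1$, so we may take $\sigma$ to be a closed embedding $X\to\mathbb R^k$. Its Euclidean normal bundle $\nu$ has rank at least $n+r$. The non-injective maps have codimension at least $n+1$ in $\operatorname{Hom}(C_x,\nu_x)$. So a generic bundle map $C\to\nu$ is injective, and we regard $C$ as a subbundle of $\nu$.

Let $Y$ be a tubular neighbourhood, identified with an open subset of $\nu$ by $(x,v)\mapsto\sigma(x)+v$. Let $F$ be tangent to the fibres of the submersion $Y\to\nu/C$. Let $\phi_x$ be the orthogonal projection of $\mathbb R^k$ onto $C_x$. Then (3) holds.

*Step 2: a complement near the graph $S$ of $\sigma$.* Consider the section
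$$s(x,y)=\phi_x(y-\sigma(x))=\sum_{a=1}^k u_ae_a$$
of $E\times\mathbb TY$. Here $u_a=y_a-\sigma_a(x)$, and $e_a\in\Gamma(C)$ is the image under $\phi$ of the $a$-th basis vector. This section vanishes on $S$. By (F4), its time-one flow $\Phi$ is a Courant isomorphism between two neighbourhoods of $S$, and it fixes the points of $S$.

Write elements of the fibre at $q\in S$ as $w=(e,v,\xi)\in E_x\oplus\mathbb R^k\oplus(\mathbb R^k)^*$, and put $\phi^*e=\langle e,\phi(\cdot)\rangle$. We have
$$\rho(w)u_a=v_a-d\sigma_a(\rho e),\qquad \mathcal Du_a=(-\rho^*d\sigma_a,\,0,\,dy_a).$$
Substitute these in (1), using $u_a(q)=0$. The terms containing $d\sigma$ vanish because $\phi\circ d\sigma=0$. We obtain
$$-[s,\cdot]_q:\ (e,v,\xi)\longmapsto(\phi v,\,0,\,-\phi^*e),$$
and therefore
$$\Phi_q(e,v,\xi)=\big(e+\phi v,\ v,\ \xi-\phi^*e-\tfrac12\phi^*\phi v\big).\tag{4}$$

By (F3) and (F4),
$$M'=\Phi\big(L'\times(F\oplus F^\circ)\big)$$
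is a Dirac structure near $S$. We claim that $M'_q\cap\widetilde L_q=0$.

Suppose that $e\in L'$, $v\in F$, $\xi\in F^\circ$, and that (4) lies in $\widetilde L_q$. Then $e+\phi v\in L$, so $\phi v\in(L+L')\cap C=0$. By (3), $v=0$. It follows that $e\in L\cap L'$ and $\xi=\phi^*e$. Restricting the last equation to $F$ gives $\langle e,C\rangle=0$. Hence $e=0$ and $\xi=0$, which proves the claim.

Transversality is an open condition. So $M'$ is a Dirac complement of $\widetilde L$ on a set
$$W=\{(x,y):|y-\sigma(x)|<\varepsilon(x)\},$$
for some smooth $\varepsilon>0$ on $X$.

*Step 3: globalization.* On $X\times\mathbb R^k$ consider the vector field
$$V=-\frac{|u|^2}{2\varepsilon(x)^2}\sum_a u_a\,\partial_{y_a},\qquad u=y-\sigma(x).$$
Its flow exists for all positive times, and $\frac d{dt}|u|^{-2}=\varepsilon^{-2}$ away from $S$. So its time-one map is an open embedding of $X\times\mathbb R^k$ into $W$.

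The field $V$ is a section of $\widetilde L$. By (F4), this embedding lifts to a Courant isomorphism $\Psi$ onto its image, and $\Psi$ preserves $\widetilde L$. Then $\Psi^{-1}(M')$ is a Dirac complement of $\widetilde L$ over all of $X\times\mathbb R^k$. ∎

### 4.2. Proof of the Corollary

We recall the definitions from [ILX, BCLX]. Let $\mathcal G\rightrightarrows X$ be a Lie groupoid with Lie algebroid $A$. A *quasi-Poisson structure* is a multiplicative bivector $\Pi$ together with $\Lambda\in\Gamma(\wedge^3A)$, such that
$$\tfrac12[\Pi,\Pi]=\overrightarrow\Lambda-\overleftarrow\Lambda,\qquad\delta\Lambda=0.$$
Here $\delta$ is defined by $\overrightarrow{\delta P}=[\Pi,\overrightarrow P]$. The *twist* by $T\in\Gamma(\wedge^2A)$ is the quasi-Poisson structure
$$\Big(\Pi+\overrightarrow T-\overleftarrow T,\ \ \Lambda+\delta T+\tfrac12[T,T]\Big).$$
A *Morita morphism* of quasi-Poisson groupoids is a Morita morphism of Lie groupoids under which some twist of the first structure projects to the second [BCLX, §3.2].

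The quasi-Lie bialgebroid $(A,\delta,\Lambda)$ has a double $E=A\oplus A^*$, a Courant algebroid in which $A$ is Dirac [R]. The Dirac complements of $A$ correspond to the solutions $T$ of $\Lambda+\delta T+\frac12[T,T]=0$; see [R] or [ARZ, §3.2].

Let $\mathcal G_k$ be the product of $\mathcal G$ with the pair groupoid of $\mathbb R^k$. Equip it with the product of $(\Pi,\Lambda)$ and the zero structure. Its Lie algebroid is $A\times T\mathbb R^k$, and its double is $E\times\mathbb T\mathbb R^k$.

By Theorem B, for large $k$ this structure has a twist of the form $(\Pi',0)$. Then $[\Pi',\Pi']=0$, so $(\mathcal G_k,\Pi')$ is a Poisson groupoid. The projection $\mathcal G_k\to\mathcal G$ is a Morita morphism of Lie groupoids. Undoing the twist gives a structure that projects to $(\Pi,\Lambda)$. ∎

### 4.3. Sharpness

**Proposition 4.2.** *Let $\mathfrak l$ be a lagrangian subalgebra of a quadratic Lie algebra $\mathfrak d$. The least $k$ for which $\mathfrak l\times T\mathbb R^k$ has a Dirac complement is*
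$$\min\{\dim(\mathfrak l\cap\mathfrak m):\ \mathfrak m\subset\mathfrak d\text{ a lagrangian subalgebra}\}.$$

*Proof.* Proposition 4.1 gives the upper bound. Conversely, let $M$ be a Dirac complement, and let $P$ be the space of its elements of the form $(a,0,\xi)$ over $0\in\mathbb R^k$. The projection $\mathfrak m$ of $P$ to $\mathfrak d$ is lagrangian, by linear coisotropic reduction. It is a subalgebra: for two sections of $M$ whose anchors vanish at $0$, the bracket at $0$ has zero anchor and $\mathfrak d$-component $[a,a']$.

The subspace $\{(a,0,\xi)\in P:a\in\mathfrak l\}$ maps onto $\mathfrak l\cap\mathfrak m$. By transversality, the component $\xi$ maps it injectively to $(\mathbb R^k)^*$. Hence $\dim(\mathfrak l\cap\mathfrak m)\le k$. ∎

**Proposition 4.3.** *Let $H$ be a non-exact 3-form on $S^3$, and let $P$ be a nonempty closed manifold. Then $T^*S^3\times TP$ has no Dirac complement in $\mathbb T_HS^3\times\mathbb TP$.*

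*Proof.* A complement $M$ maps onto $TS^3$ at each point. A splitting of this map gives an Ehresmann connection on $S^3\times P\to S^3$ that is tangent to the leaves of $M$. The connection is complete because $P$ is compact. So each leaf $\mathcal O$ is a fibre bundle over $S^3$, with fibre a connected manifold $R$.

By (F2), $H$ is exact on $\mathcal O$. The real Wang sequence
$$H^2(R)\xrightarrow{\ D\ }H^0(R)\longrightarrow H^3(\mathcal O)$$
therefore gives a class $a$ with $Da=1$. We now use a classical argument (compare [G]). The Wang map $D$ is a derivation, so $D(a^m)=ma^{m-1}$. By induction $a^m\ne0$ for all $m$, which is impossible since $R$ is finite-dimensional. ∎

**Remark.** Proposition 5.14 of [ARZ] asserts that $T^*X\times T\mathbb R$ has no complement when $X$ is simply connected and $[H]\neq0$. Its proof needs a flat connection on $X\times\mathbb R\to X$ to be complete. That argument is valid with $S^1$ in place of $\mathbb R$, but the statement fails for $\mathbb R$.

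Indeed, on $S^3\times\mathbb R$ put $f=x_1+\frac12\tanh t$. Let $B_+$ and $B_-$ be primitives of $-H$ on $\{x_1>-1\}$ and $\{x_1<1\}$ respectively. Let $\lambda$ be a smooth function equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Then $B=\lambda(f)B_++(1-\lambda(f))B_-$ is globally defined, and $dB+H$ vanishes on $\ker df$. Thus
$$\{v+\iota_vB+\mu\,df:\ df(v)=0,\ \mu\in\mathbb R\}$$
is a Dirac complement of $T^*S^3\times T\mathbb R$.

## 5. Two questions of Ariel, Rubio and Zambon

*Proof of Theorem C.* The graph of a Poisson bivector has the complement $TX$, which proves one implication. Conversely, let $M$ be a Dirac complement of $L$. Then $\rho(L)+\rho(M)=TX$. The set
$$Z=\{x\in X:\rho(M_x)\ne T_xX\}$$
is closed and is a union of leaves of $M$. Let $Z'$ be the union of the leaves of $L$ that meet $Z$.

We first show that $Z'$ is open. Given $x\in Z$, choose compactly supported sections $m_a$ of $M$ and $l_b$ of $L$ whose anchors together span $T_xX$. Starting at $x$, flow for time one along $\sum s_a\rho(m_a)$, and then for time one along $\sum t_b\rho(l_b)$. The resulting map of $(s,t)$ takes values in $Z'$ and is a submersion at the origin. So $Z$ lies in the interior of $Z'$. That interior is invariant under the flows of sections of $L$, hence is a union of leaves of $L$. It therefore equals $Z'$.

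The set $Z'$ is also closed, being the saturation of a closed set under a compact group. At a fixed point $x_0$ we have $\rho(L_{x_0})=0$, so $\rho(M_{x_0})=T_{x_0}X$ and $x_0\notin Z'$. Since $X$ is connected, $Z'$ and $Z$ are empty.

Thus $M$ is the graph of a 2-form $\omega$ with $d\omega=-H$. The gauge transformation by $-\omega$ is an isomorphism $\mathbb T_HX\to\mathbb TX$ that takes $M$ to $TX$. It takes $L$ to a Dirac structure transverse to $TX$, that is, to the graph of a Poisson bivector.

Now let $G$ be compact and connected, with any nondegenerate invariant symmetric form on $\mathfrak g$. The leaves of the Cartan–Dirac structure are the conjugacy classes [ABM], and the identity is a fixed point. So a complement forces the Cartan 3-form to be exact. This form is bi-invariant, and an exact bi-invariant form on a compact connected group is zero. Hence $\mathfrak g$ is abelian. For a torus, the Cartan–Dirac structure is $T^*G\subset\mathbb TG$, which has the complement $TG$. ∎

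For the Cartan–Dirac structure, stabilizing with $k=\operatorname{rank}G$ is enough. By [ABM], each lagrangian subalgebra of $\mathfrak g\oplus\bar{\mathfrak g}$ gives a constant Dirac structure in a trivialization of the Courant algebroid. For a regular element $g$, the graph of $\mathrm{Ad}_g$ meets the diagonal in a Cartan subalgebra, so Proposition 4.1 applies.

Finally, we answer the density question.

**Proposition 5.1.** *In the Courant algebroid $\mathfrak d=\mathfrak{su}(3)\ltimes\mathfrak{su}(3)^*$ over a point, the Dirac structures that admit a complement form a nonempty subset that is not dense.*

*Proof.* The two summands are complementary Dirac structures. For a Dirac structure $\mathfrak l$, let $d(\mathfrak l)$ be the dimension of its projection to $\mathfrak{su}(3)$. This projection is a subalgebra, so $d(\mathfrak l)\le4$ or $d(\mathfrak l)=8$.

If $\mathfrak m$ is a complement of $\mathfrak l$, then $d(\mathfrak l)+d(\mathfrak m)$ is at least $8$, and it is even by [ARZ, Prop. 2.13]. If $d(\mathfrak l)$ were odd, both terms would be odd, hence at most $3$, a contradiction.

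So no Dirac structure with odd $d$ has a complement. These structures form an open set, because the parity of $d$ is locally constant on the lagrangian Grassmannian. The set is nonempty, since it contains $\mathbb Ra\oplus(\mathbb Ra)^\circ$ for every nonzero $a\in\mathfrak{su}(3)$. ∎
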